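\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\E{{\mathcal E}}
\newcommand\Irr{{\mathrm{Irr}}}
\newcommand\GL{{\mathrm{GL}}}
\newcommand\SL{{\mathrm{SL}}}
\newcommand\Sp{{\mathrm{Sp}}}
\newcommand\U{{\mathrm{U}}}
\newcommand\SU{{\mathrm{SU}}}

\begin{document}

\title[Decomposing Weil representations without counting orbits]{Decomposing the Weil representations of ramified unitary groups of odd nilpotency length without counting orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a ramified quadratic extension of a finite local principal ideal ring of odd characteristic, with maximal ideal of odd nilpotency degree. Herman, Shau and Szechtman decomposed the Weil module of $\U_{2n}(A)$ into pairwise non-isomorphic irreducible summands, and showed that for $n>1$ the same decomposition serves for $\SU_{2n}(A)$. We give a short proof that treats both groups at once. It rests on an element of the group algebra that acts with rank one on a given summand and kills none of its nonzero submodules.
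\end{abstract}

\maketitle

\section{Introduction}

The irreducible constituents of the Weil representation of a unitary group over a finite field go back to G\'erardin \cite{G}. Over finite local rings, Cliff, McNeilly and Szechtman \cite{CMS} solved the decomposition problem for symplectic groups, and Dutta and Prasad \cite{DP} extended the solution to arbitrary finite abelian groups of odd order. Unitary groups over ramified extensions were treated by Herman and Szechtman \cite{HS} when the nilpotency length is even, and by Herman, Shau and Szechtman \cite{HSS} when it is odd. The subsequent Clifford theory of Shau and Szechtman \cite{SS} takes these decompositions as input.

Our subject is the odd case. Let $\mathcal O$ be a discrete valuation ring with uniformizer $\varpi$ and finite residue field $F_q$, with $q$ odd. Fix $\ell\geq 1$ and put
$$
m=2\ell-1,\qquad A=\mathcal O[T]/(T^2-\varpi,\,T^m).
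$$
Write $R$ and $\pi$ for the images of $\mathcal O$ and $T$ in $A$, and $p=\pi^2$. Let $*$ be the involution of $A$ that is trivial on $R$ and has $\pi^*=-\pi$. Let $h$ be a nondegenerate skew hermitian form, linear in the second variable, on a free $A$-module $V$ of rank $2n>0$. Its unitary and special unitary groups are denoted by $\U$ and $\SU$. They lie in the symplectic group $\Sp$ of the alternating $R$-bilinear form $f=(h+h^*)/2$, and so they act on a Weil module $X$ of $\Sp$.

The main theorem of \cite{HSS} says that $X$ is the direct sum of
$$
2(q^{\ell-1}+\cdots+q+1)
$$
pairwise non-isomorphic irreducible $\U$-modules, which stay irreducible and pairwise non-isomorphic under $\SU$ if $n>1$. They are the nonzero eigenspaces of the scalars of norm one on $\ell$ successive layers of $X$, and their dimensions are explicit. When $\ell>1$, the layers below the top one make up a Weil module over a quotient of $A$. We prove all of this in Theorems \ref{main}, \ref{bottom} and \ref{dims}.

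The proof in \cite{HSS} equates the dimension of the commuting algebra of $X$ with the number of orbits on $V$, and matches that number, by induction on $\ell$, with a supply of nonzero summands. Counting the orbits requires a Witt type theorem for $h$ from \cite{CS}, a version of it for $\SU$, and the surjectivity of reduction for both $\U$ and $\SU$. The proof below uses none of these, and no induction on $\ell$. We realize $X$ as the space of functions on $A^n$ and average a character over the block upper unitriangular subgroup. The resulting projection cuts a given layer down to the functions on one orbit of the norm one group, and it kills no nonzero submodule of that layer. These two facts show at once which eigenspaces are nonzero, that they are irreducible, and that they are distinct. Apart from the two standard results needed to define $X$, recalled in \S\ref{model}, we use only Schur's Lemma and Maschke's Theorem.

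Several ingredients have earlier sources. Splitting a Weil module by a norm one group is classical for $\SL_2$; see Tanaka \cite{Tn} and Nobs and Wolfart \cite{NW}. The filtration is that of \cite{CMS,HSS}, and its description by supports and periods appears in \cite{DP}. The formulas of Lemma \ref{ops} are standard; see \cite{CGS} for versions with the exact scalars. Closest in method are Savin and Wood \cite{SW} and Takahashi \cite{Tk}, who prove irreducibility directly in the Schr\"odinger model for compact subgroups of $p$-adic metaplectic groups. Finally, Lemma \ref{image} has a counterpart for characters of abelian congruence subgroups in \cite[Proposition 3.1]{HS} and \cite[Proposition 3.1]{SS}.

Sections \ref{rings} and \ref{model} fix coordinates and a model for $X$. The projections are constructed in \S\ref{proj} and applied in \S\ref{dec}. Dimensions are computed in \S\ref{deg}. In \S\ref{symp} we add that the same argument decomposes $X$ under $\Sp$.

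Representations are complex and of finite degree throughout.

\section{Norms and coordinates}\label{rings}

We have $A=R\oplus S$, where $R$ is the fixed ring of $*$ and $S=R\pi$ is the set of all $a$ with $a^*=-a$. Here $|A|=q^m$ and $|S|=q^{\ell-1}$. The ideals of $A$ are the $A\pi^i$, $0\leq i\leq m$, and the annihilator of $A\pi^i$ is $A\pi^{m-i}$. As $m$ is odd, the minimal ideal $A\pi^{m-1}=Rp^{\ell-1}$ is contained in $R$.

For $0\leq j<\ell$, the ring $A_j=A/A\pi^{m-2j}$ is of the same kind as $A$, with $\ell-j$ in place of $\ell$. Put
$$
N_j=\{a\in A_j\mid aa^*=1\},\qquad N=N_0.
$$

\begin{lemma}\label{norm}
The reduction map $N\to N_j$ is onto, and $|N_j|=2q^{\ell-1-j}$.
\end{lemma}

\begin{proof}
For $r\in R$ and $s\in S$, we have $r+s\in N$ if and only if $r^2=1+s^2$. The group $1+Rp$ has odd order, so it contains a unique square root $\sqrt{1+s^2}$ of $1+s^2$. Since $R$ is local and $2$ is a unit, the only other square root in $R$ is its negative. Thus $N$ consists of the $2|S|$ elements $s\pm\sqrt{1+s^2}$. The same description holds for $N_j$, and it is compatible with reduction.
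\end{proof}

We may therefore regard $\Irr(N_j)$ as a subset of $\Irr(N)$.

Let $Q=A^n$ be the module of column vectors, with standard basis $e_1,\dots,e_n$. On vectors and matrices, $*$ denotes the conjugate transpose. We identify $V$ with $Q\oplus Q$ in such a way that
\begin{equation}\label{form}
h((u,v),(u',v'))=u^*v'-v^*u'.
\end{equation}
This normal form is \cite[Proposition 2.12]{CS}; for completeness, here is a proof. Choose $y,z\in V$ with $h(y,z)=1$ and let $s=h(y,y)\in S$. Then $y'=y-sz/2$ has $h(y',y')\in As^2$, while $h(y',z)$ is a unit. Since $s$ is nilpotent, rescaling $z$ and repeating leads to $h(y,y)=0$. Replacing $z$ by $z+h(z,z)y/2$ then gives $h(z,z)=0$. Now split off the plane spanned by $y,z$ and continue in its orthogonal complement.

\section{The Schr\"odinger model}\label{model}

Fix a character $\lambda$ of $R^+$ that is primitive, that is, nontrivial on every nonzero ideal. The Heisenberg group is the set $R\times V$ with product
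$$
(r,z)(r',z')=(r+r'+f(z,z'),z+z').
$$
Up to equivalence it has exactly one irreducible representation $\rho$ with $\rho(r,0)=\lambda(r)$ for all $r\in R$ \cite[Proposition 2.1]{CMS}. Let $X$ be its space, and abbreviate $\rho(0,z)$ to $\rho_z$. A Weil representation of type $\lambda$ of a subgroup of $\Sp$ is a representation $W$ of that subgroup on $X$ such that
\begin{equation}\label{weil}
W(g)\rho_zW(g)^{-1}=\rho_{gz}
\end{equation}
for all its elements $g$ and all $z\in V$. One exists for $\Sp$ \cite[Theorem 3.1]{CMS}. We let $W$ be any Weil representation of $\U$ of type $\lambda$.

Put $\psi(a)=\lambda(a+a^*)$ for $a\in A$. Then $\psi(a^*)=\psi(a)$. Also, $\psi$ is nontrivial on every nonzero ideal of $A$, because the minimal ideal lies in $R$. We may take $X$ to be the space of all functions $F:Q\to\C$, with
\begin{equation}\label{schr}
(\rho_{(u,v)}F)(x)=\psi\big(u^*(x-v/2)\big)F(x-v).
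\end{equation}
Indeed, (\ref{form}) and (\ref{schr}) give $\rho_z\rho_{z'}=\psi(h(z,z')/2)\rho_{z+z'}=\lambda(f(z,z'))\rho_{z+z'}$. The functions $x\mapsto\psi(u^*x)$ are the $|Q|$ distinct characters of $Q$, so the $\rho_{(u,0)}$ span all multiplication operators. Together with the translations $\rho_{(0,v)}$, they act irreducibly.

For $n\times n$ matrices $B=B^*$ and $g\in\GL_n(A)$, the following maps preserve (\ref{form}):
$$
t_B(u,v)=(u+Bv,v),\quad d_g(u,v)=((g^*)^{-1}u,gv),\quad w(u,v)=(v,-u).
$$
The maps $t_B$ and $w$ belong to $\SU$, and so does $d_g$ if $\det g=1$.

\begin{lemma}\label{ops}
The operators $W(t_B)$ and $W(d_g)$ are nonzero scalar multiples of $M_B$ and $D_g$, respectively, where
$$
(M_BF)(x)=\lambda(x^*Bx)F(x),\qquad (D_gF)(x)=F(g^{-1}x).
$$
\end{lemma}

\begin{proof}
From (\ref{schr}) and the identity
$$
\lambda\big(x^*Bx-(x-v)^*B(x-v)\big)=\psi\big((Bv)^*(x-v/2)\big)
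$$
we get $M_B\rho_zM_B^{-1}=\rho_{t_Bz}$. Substitution in (\ref{schr}) gives $D_g\rho_zD_g^{-1}=\rho_{d_gz}$. Now use (\ref{weil}) and Schur's Lemma.
\end{proof}

For $a\in N$, viewed as a scalar matrix, $d_a=a\cdot 1_V$ is central in $\U$. Hence, for a $\U$-submodule $Y$ of $X$ and $\phi\in\Irr(N)$, the eigenspace
$$
Y(\phi)=\{F\in Y\mid D_aF=\phi(a)F\text{ for all }a\in N\}
$$
is again a $\U$-submodule, and $Y$ is the direct sum of the $Y(\phi)$. We always let $N$ act through the $D_a$. By Lemma \ref{ops}, letting it act through $W$ would give the same eigenspaces, with labels shifted by a fixed character.

For $0\leq j\leq\ell$, formula (\ref{schr}) shows that
\begin{align}
F\text{ vanishes off }\pi^jQ&\iff\rho_{(u,0)}F=F\text{ for all }u\in\pi^{m-j}Q,\label{supp}\\
F\text{ is }\pi^{m-j}Q\text{-periodic}&\iff\rho_{(0,v)}F=F\text{ for all }v\in\pi^{m-j}Q.\label{per}
\end{align}
Let $X_j$ be the space of functions with both properties. Then
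$$
X=X_0\supseteq X_1\supseteq\cdots\supseteq X_\ell=0,
$$
the last equality because no coset of $\pi^{\ell-1}Q$ lies in $\pi^\ell Q$. For $j<\ell$, we may view $X_j$ as the space of functions on $\pi^jQ/\pi^{m-j}Q\cong A_j^n$. In this case $f$ vanishes on $\pi^{m-j}V$, so $X_j$ is also the common fixed space of the $\rho_z$ with $z\in\pi^{m-j}V$. By (\ref{weil}) it is a $\U$-submodule. We choose $\U$-submodules $Y_j$, the layers of $X$, such that
$$
X_j=Y_j\oplus X_{j+1},\qquad 0\leq j<\ell.
$$
For $\ell>1$, the modules called $Bot$ and $Top$ in \cite{HSS} are $X_1$ and $X/X_1\cong Y_0$.

\section{Projections}\label{proj}

In this section and the next, $(G,\Gamma)$ is either $(\U,\GL_n(A))$ or, provided $n>1$, $(\SU,\SL_n(A))$. In both cases $\Gamma$ is transitive on $Q\setminus\pi Q$. Indeed, a vector with a unit entry is the first column of an invertible matrix, and when $n>1$ we can rescale the second column to make the determinant $1$.

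Let $\E$ be the linear span of $W(G)$. Every $G$-submodule of $X$ is stable under $\E$, and every $G$-homomorphism between submodules commutes with $\E$. By Lemma \ref{ops}, $\E$ contains all $M_B$ and all $D_g$ with $g\in\Gamma$.

Fix $0\leq j<\ell$, put $c_j=\pi^je_1$, and define
$$
P_j=\frac1{|\mathcal B|}\sum_{B\in\mathcal B}\lambda(-c_j^*Bc_j)M_B\in\E,
$$
where $\mathcal B$ is the additive group of $n\times n$ matrices $B=B^*$ over $A$.

\begin{lemma}\label{image}
On $X_j$, the operator $P_j$ is multiplication by the characteristic function of $Nc_j+\pi^{m-j}Q$. Consequently $P_jX_{j+1}=0$, and $N$ acts on $P_jX_j$ by the regular representation of $N_j$.
\end{lemma}

\begin{proof}
Given $x\in Q$, let $C=xx^*-c_jc_j^*$. Then $P_j$ multiplies $F(x)$ by the average of the character $B\mapsto\lambda(\operatorname{tr}BC)$ of $\mathcal B$. At $B=aE_{ik}+a^*E_{ki}$, where the $E_{ik}$ are the matrix units and $a\in A$, this character takes the value $\psi(aC_{ki})$. So the average is $1$ if $C=0$ and is $0$ otherwise.

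On $X_j$ only the points $x=\pi^jy$ matter. For these, $C=0$ means
$$
yy^*\equiv e_1e_1^*\pmod{\pi^{m-2j}},
$$
that is, $y_1y_1^*\equiv1$ and $y_i\equiv 0$ for $i>1$. By Lemma \ref{norm}, this says that $x\in Nc_j+\pi^{m-j}Q$. This set does not meet $\pi^{j+1}Q$, and $N_j$ permutes the cosets of $\pi^{m-j}Q$ in it simply transitively.
\end{proof}

\begin{lemma}\label{detect}
Let $Z$ be a $G$-submodule of $X_j$ all of whose members vanish at $c_j$. Then $Z\subseteq X_{j+1}$. In particular, $P_j$ kills no nonzero $G$-submodule of $Y_j$.
\end{lemma}

\begin{proof}
As $Z$ is stable under the $D_g$, $g\in\Gamma$, its members vanish on $\Gamma c_j=\pi^jQ\setminus\pi^{j+1}Q$, and hence off $\pi^{j+1}Q$. By (\ref{supp}), $\rho_{(u,0)}$ is the identity on $Z$ for every $u\in\pi^{m-j-1}Q$. Since $W(w)Z=Z$, the same is true of
$$
W(w)\rho_{(u,0)}W(w)^{-1}=\rho_{(0,-u)}.
$$
Thus $Z\subseteq X_{j+1}$ by (\ref{per}). The last assertion follows because $(P_jF)(c_j)=F(c_j)$ and $Y_j\cap X_{j+1}=0$.
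\end{proof}

\section{The irreducible constituents of $X$ under $\U$ and $\SU$}\label{dec}

\begin{theorem}\label{main}
Let $G=\U$, or let $n>1$ and $G=\SU$. Then
$$
X=\bigoplus_{j=0}^{\ell-1}\ \bigoplus_{\phi\in\Irr(N_j)}Y_j(\phi),
$$
and these $2(q^{\ell-1}+\cdots+q+1)$ summands are irreducible and pairwise non-isomorphic $G$-modules.
\end{theorem}

\begin{proof}
The operator $P_j$ commutes with $N$, and $P_jY_j=P_jX_j$ is the regular module of $N_j$ by Lemma \ref{image}. Hence, for $\phi\in\Irr(N)$,
$$
\dim P_jY_j(\phi)=\begin{cases}1&\text{if }\phi\in\Irr(N_j),\\ 0&\text{otherwise.}\end{cases}
$$
Write $Y_j(\phi)$ as a direct sum of irreducible $G$-modules. Each of them is stable under $P_j$ and, by Lemma \ref{detect}, contributes at least $1$ to this dimension. So $Y_j(\phi)$ is irreducible in the first case and zero in the second. Lemma \ref{norm} gives the number of summands.

Suppose that two summands $Y_j(\phi)$ and $Y_i(\phi')$, with $j\leq i$, are isomorphic. Then $P_j$ is nonzero on $Y_i$. As $P_jX_{j+1}=0$, this forces $i=j$. Given $a\in N$, choose $g\in\Gamma$ with $ge_1=ae_1$. Then $g$ and $a$ induce the same permutation of the cosets in $Nc_j+\pi^{m-j}Q$, so $D_g=D_a$ on $P_jX_j$. Therefore $D_gP_j\in\E$ has trace $\phi(a)$ on $Y_j(\phi)$ and trace $\phi'(a)$ on $Y_j(\phi')$. It follows that $\phi=\phi'$.
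\end{proof}

The recursive description of $X_1$ was not needed above, but it can be read off from the model. Suppose $\ell>1$, and use bars for reduction to $A_1=A/A\pi^{m-2}$ and for the objects attached to that ring. The formula $\overline\lambda(\overline r)=\lambda(-pr)$ defines a primitive character of $\overline R=R/Rp^{\ell-1}$. Let $\overline W$ be a Weil representation of $\overline\U$ of type $\overline\lambda$.

\begin{theorem}\label{bottom}
Let $\ell>1$. After $W$ is multiplied by a suitable linear character of $\U$, its action on $X_1$ is equivalent to $g\mapsto\overline W(\overline g)$. In particular, the kernel of $\U\to\overline\U$ then acts trivially on $X_1$.
\end{theorem}

\begin{proof}
Identify $F\in X_1$ with the function $\overline y\mapsto F(\pi y)$ on $A_1^n$. Since $\pi^*\pi=-p$, formula (\ref{schr}) shows that $\rho_{\pi z}$ acts on $X_1$ as $\overline\rho_{\overline z}$, for all $z\in V$. Each $g\in\U$ commutes with $\pi$, so both $W(g)|_{X_1}$ and $\overline W(\overline g)$ conjugate $\overline\rho_{\overline z}$ into $\overline\rho_{\overline g\,\overline z}$. By Schur's Lemma they differ by a scalar, which is multiplicative in $g$.
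\end{proof}

\begin{note}
{\rm This identification carries $X_{j+1}$ to $\overline X_j$ and respects the action of $N$. So the constituents of $X_1$ are those of $\overline X$, pulled back to $\U$. The minus sign in $\overline\lambda$ is absent from the formula in \cite[\S 5]{HSS}, but it is what the map $(rp,\pi v)\mapsto(-\overline r,\overline v)$ used there produces.}
\end{note}

\section{Dimensions of the constituents}\label{deg}

\begin{theorem}\label{dims}
The two constituents of $Y_{\ell-1}$ have dimensions $(q^n\pm1)/2$. For $0\leq j<\ell-1$ and every $\phi\in\Irr(N_j)$,
$$
\dim Y_j(\phi)=\frac{q^{(2\ell-2j-1)n}-q^{(2\ell-2j-3)n}}{2q^{\ell-1-j}}.
$$
\end{theorem}

\begin{proof}
The constituents of $Y_{\ell-1}=X_{\ell-1}$ are the spaces of even and odd functions on $A_{\ell-1}^n=F_q^n$, which gives the first assertion.

Let $j<\ell-1$. As $N$-modules, $X_j$ and $X_{j+1}$ are the permutation modules on $A_j^n$ and on $A_{j+1}^n\cong\pi^2A_j^n$. Hence $Y_j$ is isomorphic to the permutation module on $A_j^n\setminus\pi^2A_j^n$. If $a\in N_j$ fixes a point of this set, then $\pi(a-1)=0$. So $a-1$ lies in the minimal ideal of $A_j$, which is proper and is fixed pointwise by $*$. Thus $a^2=aa^*=1$ and $a+1$ is a unit, whence $a=1$. The action of $N_j$ is therefore free, and each of its characters occurs $|A_j^n\setminus\pi^2A_j^n|/|N_j|$ times.
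\end{proof}

\section{The irreducible constituents of $X$ under $\Sp$}\label{symp}

We close by recovering the decomposition of \cite[\S 7]{HSS}; see also \cite{DP}. Let $W$ now be a Weil representation of $\Sp$. This group preserves $\pi^{2i}V=p^iV$ and $\pi^{2i+1}V=\{z\in V\mid p^{\ell-1-i}z=0\}$ for $0\leq i<\ell$. Hence it preserves each $X_j$, and we may choose the $Y_j$ to be $\Sp$-submodules. Let $Y_j^\pm$ be the even and odd parts of $Y_j$. They are $\Sp$-submodules, since $d_{-1}=-1_V$ is central in $\Sp$. By \S\ref{deg}, they have dimension $(\dim Y_j)/2$ if $j<\ell-1$, and $(q^n\pm1)/2$ if $j=\ell-1$.

\begin{theorem}
The $2\ell$ modules $Y_j^\pm$, $0\leq j<\ell$, are irreducible and pairwise non-isomorphic under $\Sp$.
\end{theorem}

\begin{proof}
For $b\in A$, the map $(u,v)\mapsto(u+(bv_1)^*e_1,v)$ is $R$-linear and changes each value of $h$ by an element of $S$, so it lies in $\Sp$. We have
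$$
bx_1^2/2-b(x_1-v_1)^2/2=bv_1(x_1-v_1/2).
$$
As in Lemma \ref{ops}, it follows that this map acts on $X$, up to a scalar, as multiplication by $\psi(bx_1^2/2)$. Averaging against $\psi(-bp^j/2)$, we find that the span of $W(\Sp)$ contains multiplication by the characteristic function of $\{x\in Q\mid x_1^2=p^j\}$. Let $P_j'$ be the product of this operator and $P_j$.

The only square roots of $1$ in $A_j$ are $\pm1$. So, by Lemma \ref{image}, $P_j'$ acts on $X_j$ as multiplication by the characteristic function of $\{\pm c_j\}+\pi^{m-j}Q$. Thus $P_j'$ kills $X_{j+1}$ and has rank one on each of $Y_j^\pm$. By Lemma \ref{detect} it kills no nonzero submodule of $Y_j$, so both $Y_j^\pm$ are irreducible. The operators $P_j'$ and $D_{-1}$ distinguish the $2\ell$ modules from one another.
\end{proof}

\end{document}
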